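\documentclass[12pt]{amsart}
\usepackage{amsmath, amscd, amssymb, mathrsfs}

\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem{say}[prop]{}

\title[Theta Divisors of Large Multiplicity]
{Theta Divisors of Large Multiplicity in Positive Characteristic,
and $F$-Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the complex numbers, an irreducible theta divisor on a principally
polarized abelian variety of dimension $g$ has multiplicity at most
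$(g+1)/2$ at every point. We show that this bound, and with it the
inequality of Casalaina-Martin, fails in positive characteristic. There are
counterexamples in characteristic two for every even $g\ge 4$, and in
characteristic three for $g=6$. The former also show that an irreducible
theta divisor need not be strongly $F$-regular.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $g$
over an algebraically closed field $\kk$, and let
$$\Sigma_m(\Theta)=\{a\in A \mid \mult_a\Theta\ge m\}.$$
Assume that $\Theta$ is irreducible. For $\kk=\mathbb C$, Casalaina-Martin
\cite[Question 4.7]{CM} proposed that every non-empty $\Sigma_m(\Theta)$
satisfies
\begin{equation}\label{CM}
\dim\Sigma_m(\Theta)\le g-2m+1 .
\end{equation}
This contains the folklore conjecture (see \cite[Conjecture 5.12]{Gr}) that
\begin{equation}\label{Clifford}
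\mult_a\Theta\le \frac{g+1}{2}\qquad\text{for all } a\in A .
\end{equation}
In this article we decide whether these inequalities hold over an arbitrary
field.

The complex case is now settled. Koll\'ar \cite[Theorem 17.13]{Ko} proved
that $\dim\Sigma_m(\Theta)\le g-m$ for every theta divisor. Ein and
Lazarsfeld \cite{EL} proved that an irreducible one is normal with rational
singularities. After partial results of Musta\c t\u a--Popa \cite{MuP} and
Schnell--Yang \cite{SY}, the inequality \eqref{CM} was recently established
by Meng and Popa \cite[Theorem D]{MeP}. See also the closely related work of
Huang--Jiang \cite{HJ} and Chen \cite{Ch}.

What is known in positive characteristic agrees with the complex picture.
Jacobians satisfy \eqref{Clifford}, by the Riemann singularity theorem and
Clifford's theorem. Hacon \cite{Ha} proved the bound $\mult_a\Theta\le g$ in
all characteristics. For ordinary $A$, Watson \cite{Wa} proved that an
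irreducible $\Theta$ is strongly $F$-regular, which is the analogue of the
theorem of Ein and Lazarsfeld. Nevertheless, we have the following.

\begin{theo}\label{main} {\rm (Large Multiplicity.)}
Let $\kk$ be algebraically closed of characteristic $p$. Suppose that $p=2$
and $g\ge4$ is even, or that $p=3$ and $g=6$. Then there is a principally
polarized abelian variety $(A,\Theta)$ of dimension $g$ over $\kk$ such that
$\Theta$ is irreducible and normal, and
$$\mult_0\Theta=\frac g2+1 .$$
In particular, \eqref{CM} and \eqref{Clifford} are false over $\kk$.
\end{theo}

The dimension $g=4$ is the smallest possible, because for $g\le3$ an
irreducible theta divisor is that of a Jacobian \cite{OU}.

The examples are explicit. For $p=2$, let $E$ be the elliptic curve
$y^2+y=x^3$. Then $A$ is joined to $E^g$ by two purely inseparable isogenies
of degree two, and under them $\Theta$ corresponds to the hypersurface
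$x_1+\dots+x_g=0$. Producing principal polarizations as quotients of
products of supersingular elliptic curves by $\alpha_p$ is a method of
Moret-Bailly \cite{MB}. We carry it out for a particular subgroup in
Theorem \ref{descent}, and we then compute the multiplicity in Propositions
\ref{two} and \ref{three}.

The same local computation shows that Watson's theorem does not extend to
all abelian varieties.

\begin{theo}\label{Freg} {\rm (Failure of $F$-Regularity.)}
For $p=2$ and every even $g\ge4$, the irreducible normal theta divisor
constructed for Theorem \ref{main} is not strongly $F$-regular at the
origin.
\end{theo}

Our examples exist only for $p\le3$, and they exceed \eqref{Clifford} by
exactly one half. We leave the following open.

\begin{ques}
Does \eqref{Clifford} hold in characteristic $p\ge5$? Does every irreducible
theta divisor, in any characteristic, satisfy $\mult_a\Theta\le g/2+1$?
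\end{ques}

\section{Conventions and Terminology}

\begin{say}
From now on $\kk$ is algebraically closed of characteristic $p\in\{2,3\}$,
and $g\ge4$ is an integer divisible by $p$. Points are closed points. Vector
fields are regarded as derivations of the function field.
\end{say}

\begin{say}\label{quotient}
We recall how to divide by vector fields \cite[\S\S12, 15]{Mu}. A regular
vector field on an abelian variety $X$ is translation invariant. Let $\fh$
be an $r$-dimensional space of such fields, all with $p$-th power zero. It
is the Lie algebra of a subgroup scheme isomorphic to $\alpha_p^r$, and the
quotient $X\to X/\fh$ is a purely inseparable isogeny of degree $p^r$. The
functions on $X/\fh$ are the functions on $X$ killed by $\fh$. If the ideal
sheaf of an effective divisor on $X$ is stable under $\fh$, then the divisor
is the pullback of an effective divisor on $X/\fh$.
\end{say}

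\begin{say}\label{chi}
For a divisor $D$ on an abelian variety we write $\chi(D)=\chi(\sO(D))$.
Pulling back by an isogeny multiplies $\chi$ by the degree. An effective
divisor with $\chi(D)\ne0$ is ample, and one with $\chi(D)=1$ is the theta
divisor of a principal polarization \cite[\S\S6, 16]{Mu}.
\end{say}

\begin{say}
The $j$-th elementary symmetric polynomial is denoted by $e_j$. If $\fa$ is
an ideal and $q$ is a power of $p$, then $\fa^{[q]}$ is the ideal generated
by the $q$-th powers of the elements of $\fa$.
\end{say}

\section{Constructing the Theta Divisor}

\begin{say}
We use the following elliptic curve $E$, function $h$ and invariant vector
field $\partial$:
$$
\begin{array}{c|c|c|c}
p & E & h & \partial\\ \hline
2 & y^2+y=x^3 & x & \partial x=1,\ \ \partial y=x^2\\
3 & y^2=x^3-x & y & \partial x=y,\ \ \partial y=1
\end{array}
$$
In both cases $\partial h=1$, so $\omega=dh$ is the invariant form dual to
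$\partial$. The derivation $\partial^p$ kills $h$, hence $\partial^p=0$. Let
$O$ be the point at infinity, and put
$$\rho=y/x,\qquad t=y/x^2 .$$
Then $t$ is a local parameter at $O$. The equation of $E$ gives
\begin{equation}\label{h}
h=\rho^p+t,\qquad\text{hence}\qquad \partial t=1 .
\end{equation}
It also gives
\begin{equation}\label{rho}
\begin{array}{lll}
\rho t=1+y/x^3, &\quad \partial\rho+x=t &\qquad (p=2),\\[2pt]
\rho t=1-1/x^2, &\quad \partial\rho+x=-1/x &\qquad (p=3).
\end{array}
\end{equation}
In particular, $\rho-1/t$ and $\partial\rho+x$ are regular at $O$ and vanish
there.

A subscript $i$ will refer to the $i$-th factor of $E^g$. We let $K$ be the
function field of $E^g$, and we let $\Theta_0=\sum_i \mathrm{pr}_i^*O$. Thus
$\chi(\Theta_0)=1$.
\end{say}

\begin{lemm}\label{cover}
Let $f$ be the $p$-th root of $h_1+\dots+h_g$. Then $K\subset K(f)$ is the
extension of function fields induced by a purely inseparable isogeny
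$\nu:P\to E^g$ of degree $p$.
\end{lemm}

\begin{proof}
Put $H=\sum h_i$, and let $\fh$ be the span of the fields
$\partial_i-\partial_j$. It has dimension $g-1$ and it kills $K^p(H)$. Since
$dH\ne0$, this subfield has index $p^{g-1}$ in $K$. By \ref{quotient} it is
therefore the function field of $E^g/\fh$. The Frobenius isogeny of $E^g$
factors through an isogeny $E^g/\fh\to (E^g)^{(p)}$, which induces
$K^p\subset K^p(H)$. Twisting this isogeny by the inverse of the Frobenius
automorphism of $\kk$ gives $\nu$.
\end{proof}

\begin{say}\label{local}
We describe $P$ near a point $z$. Let $I=I(z)$ be the set of indices $i$ for
which the $i$-th coordinate of $\nu(z)$ is $O$. Put
\begin{equation}\label{eta}
\eta=f-\sum_{i\in I}\rho_i,\qquad
\varphi=f-\sum_{i\in I}\frac1{t_i},\qquad
\tau=\prod_{i\in I}t_i .
\end{equation}
By \eqref{h},
\begin{equation}\label{etap}
\eta^p=\sum_{i\in I}t_i+\sum_{i\notin I}h_i .
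\end{equation}
The right-hand side is regular at $\nu(z)$, and its differential
$\sum\omega_i$ does not vanish. So $\sO_{E^g,\nu(z)}[\eta]$ is a regular
local ring. It is finite over $\sO_{E^g,\nu(z)}$ with fraction field $K(f)$,
hence it equals $\sO_{P,z}$. Consequently:
\begin{enumerate}
\item $\eta$ is regular at $z$, and by \eqref{rho} so is $\varphi$;
\item the cotangent space of $P$ at $z$ is spanned by
$d\eta,\omega_1,\dots,\omega_g$, subject to the single relation
$\sum\omega_i=0$.
\end{enumerate}
\end{say}

\begin{say}
The derivation $\partial_1+\dots+\partial_g$ of $K$ sends $f^p$ to $g=0$. It
therefore extends to $K(f)$, with any prescribed value on $f$. We let
$\delta$ be the extension with
$$\delta f=-(x_1+\dots+x_g).$$
\end{say}

\begin{lemm}\label{field}
The vector field $\delta$ is regular on $P$, and $\delta^p=0$.
\end{lemm}

\begin{proof}
In the notation of \ref{local},
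\begin{equation}\label{deltaeta}
\delta\eta=-\sum_{i\in I}(\partial\rho+x)_i-\sum_{i\notin I}x_i .
\end{equation}
This is regular at $z$ by \eqref{rho}, so $\delta$ preserves $\sO_{P,z}$.
The derivation $\delta^p$ vanishes on $K$. Since $\partial^{p-1}x=1$ in both
characteristics, we also have $\delta^pf=-g=0$.
\end{proof}

\begin{defi}
We let $\pi:P\to A$ be the quotient of $P$ by $\kk\delta$. We put
$$
G=(\delta+f)^{p-1}(1)=
\begin{cases} f & (p=2),\\ f^2-\sum x_i & (p=3),\end{cases}
$$
and we define the divisor $D=\Div(G)+\nu^*\Theta_0$ on $P$.
\end{defi}

So we have two isogenies of degree $p$,
$$\begin{CD} E^g @<{\nu}<< P @>{\pi}>> A .\end{CD}$$

\begin{theo}\label{descent} {\rm (Descent.)}
The divisor $D$ is effective. Near a point $z$, in the notation of
\ref{local}, it has the equation
\begin{equation}\label{vartheta}
\vartheta=\tau G=(\delta+\varphi)^{p-1}(\tau),\qquad\text{and}\qquad
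\delta\vartheta=-\varphi\,\vartheta .
\end{equation}
Moreover $D=\pi^*\Theta$, where $\Theta\subset A$ is an irreducible normal
divisor defining a principal polarization.
\end{theo}

\begin{proof}
We first check that $(\delta+f)G=0$. For $p=2$ this says that
$\delta f=f^2$, which holds as both sides equal $\sum x_i$. For $p=3$,
$$(\delta+f)G=f^3+3f\,\delta f+\delta^2f=\sum y_i-\sum y_i=0 .$$

Near $z$, the divisor $\nu^*\Theta_0$ has equation $\tau$, so $D$ has
equation $\tau G$. As $\delta\tau=\tau\sum_{i\in I}1/t_i$, we have the
identity of operators
$$\tau\circ(\delta+f)=(\delta+\varphi)\circ\tau .$$
This gives \eqref{vartheta}. Since $\varphi$ and $\delta$ are regular at
$z$, it follows that $D$ is effective and that its ideal sheaf is stable
under $\delta$. By \ref{quotient}, $D=\pi^*\Theta$ for an effective divisor
$\Theta$. As $D$ is linearly equivalent to $\nu^*\Theta_0$, we get from
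\ref{chi} that $\chi(D)=p$ and $\chi(\Theta)=1$.

Next we show that the singular locus of the scheme $D$ has codimension at
least three in $P$. The points with $|I|\ge3$ form a closed subset of
codimension three. We treat the other points with \ref{local} (2), after
renumbering the factors.

Let $p=2$.
\begin{itemize}
\item If $I=\emptyset$, then $\vartheta=\eta$ has non-zero differential.
\item If $I=\{1\}$, then $\vartheta=1+\varphi t_1$ is a unit at $z$.
\item If $I=\{1,2\}$, then $\vartheta=t_1+t_2+\varphi t_1t_2$ has
differential $\omega_1+\omega_2$ at $z$. This is non-zero because $g>2$.
\end{itemize}

Let $p=3$.
\begin{itemize}
\item If $I=\emptyset$, then $d\vartheta=2f\,d\eta-\sum y_i\omega_i$. This
can vanish only where $y_1=\dots=y_g$, a locus of codimension $g-1\ge3$.
\item If $I=\{1\}$, then $\vartheta=2\varphi+(\delta\varphi+\varphi^2)t_1$.
Its differential at $z$ is $2\,d\eta$ plus a multiple of $\omega_1$, so it
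is non-zero.
\item If $I=\{1,2\}$, then $\vartheta\equiv2$ modulo $(t_1,t_2)$, so it is a
unit at $z$.
\end{itemize}

Thus $D$ is a Cartier divisor in a smooth variety and is regular in
codimension one. By Serre's criterion it is normal. It is ample, hence
connected, hence irreducible. Since $D\to\Theta$ is faithfully flat,
$\Theta$ is normal and irreducible as well.
\end{proof}

\section{The Multiplicity at the Origin}

\begin{say}\label{coordinates}
The isogeny $\pi$ is inseparable, so it does not preserve multiplicities. We
need coordinates adapted to it. Take $z=0$ in \ref{local}, so that
$I=\{1,\dots,g\}$. Let $(B,\fn)$ and $(S,\fm)$ be the completed local rings
of $P$ and $A$ at the origin. Then $S$ is the kernel of $\delta$ on $B$. By
\eqref{etap} and \eqref{rho}, both $\eta$ and $\varphi$ lie in $\fn$. By
\eqref{deltaeta},
\begin{equation}\label{deltaeta0}
\delta\eta=\eta^2\quad(p=2),\qquad\qquad
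\delta\eta=\sum_i 1/x_i\quad(p=3).
\end{equation}
From here on $t$ stands for $t_1$. Put
$$u=t^p,\qquad w_i=t_i-t\quad(2\le i\le g),\qquad
\xi=\sum_{j=0}^{p-1}\frac{(-t)^j}{j!}\,\delta^j\eta .$$
Since $\delta t_i=1$ and $\delta^p=0$, all these elements are killed by
$\delta$. Also $\xi\equiv\eta$ modulo $\fn^2$. So \ref{local} (2) gives
$$B=\kk[[t,w_2,\dots,w_{g-1},\xi]],\qquad \delta=\partial/\partial t,\qquad
S=\kk[[u,w_2,\dots,w_{g-1},\xi]] .$$

A monomial of $S$ has its usual \emph{degree}. We define its \emph{weight}
by giving $u$ weight $p$ and the other variables weight one. An element of
$S$ lies in $\fn^N$ exactly when all its monomials have weight at least $N$.
The multiplicity of $\Theta$ at the origin is the least degree of a monomial
in an equation $\theta\in S$ of $\Theta$. Any element of $S$ that generates
the ideal $\vartheta B$ is such an equation, as $B$ is faithfully flat over
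$S$.
\end{say}

\begin{say}
Write $\epsilon_j=e_j(w_2,\dots,w_g)\in\fm^j$. The element $w_g$ is not one
of the coordinates. Indeed, since $p$ divides $g$, the relation
\eqref{etap} becomes
\begin{equation}\label{eps1}
\epsilon_1=w_2+\dots+w_g=\eta^p .
\end{equation}
So $\epsilon_1$ vanishes to higher order than its degree suggests. This is
the source of the extra multiplicity.

We have $\tau=t\prod_{i\ge2}(t+w_i)=\sum_{j=1}^{g}t^j\epsilon_{g-j}$. The
operator $\delta^{p-1}$ sends $t^{pa+p-1}$ to $-u^a$ and kills the other
powers of $t$. Hence
\begin{equation}\label{leading}
\delta^{p-1}\tau=-\sum_{a=0}^{g/p-1}u^a\,\epsilon_{g-p+1-pa}.
\end{equation}
\end{say}

\begin{prop}\label{two}
Let $p=2$ and $g=2r$. Then $\Theta$ has an equation
\begin{equation}\label{equation2}
\theta=\sum_{a=0}^{r-1}u^a\,\epsilon_{2r-1-2a}+R,\qquad
R\in S\cap\fn^{g+1},
\end{equation}
and $\mult_0\Theta=r+1$.
\end{prop}

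\begin{proof}
Put $\theta=\delta(t\vartheta)$. It lies in $S$ because $\delta^2=0$. By
\eqref{vartheta},
$$\theta=(1+t\varphi)\,\vartheta=(1+t\varphi)(\delta\tau+\varphi\tau),$$
so $\theta$ is an equation of $\Theta$. Since $\tau\in\fn^g$,
$\delta\tau\in\fn^{g-1}$ and $t,\varphi\in\fn$, the difference
$R=\theta-\delta\tau$ lies in $\fn^{g+1}$. With \eqref{leading}, this proves
\eqref{equation2}.

We now bound the degrees of the terms in \eqref{equation2}.
\begin{itemize}
\item A monomial of $R$ has weight at least $2r+1$. Its degree is at least
half its weight, hence at least $r+1$.
\item For $a\le r-2$, the term $u^a\epsilon_{2r-1-2a}$ lies in
$\fm^{2r-1-a}\subset\fm^{r+1}$.
\item By \eqref{deltaeta0} we have $\xi=\eta+t\eta^2$. Squaring and using
\eqref{eps1} gives
\begin{equation}\label{xi2}
\xi^2=\epsilon_1(1+u\epsilon_1).
\end{equation}
So the last term $u^{r-1}\epsilon_1$ is $u^{r-1}\xi^2$ times a unit.
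\end{itemize}
Therefore $\theta\in\fm^{r+1}$.

The monomial $u^{r-1}\xi^2$ of the last term does not cancel. It has weight
$2r$, so it does not occur in $R$. It does not occur in the terms with
$a\le r-2$ either, because $\epsilon_j\in(w_2,\dots,w_{g-1})$ for $j\ge2$.
Hence the multiplicity is exactly $r+1$.
\end{proof}

\begin{prop}\label{three}
Let $p=3$ and $g=6$. Then $\mult_0\Theta=4$.
\end{prop}

\begin{proof}
Let $\theta\in S$ be an equation of $\Theta$. Then $\theta=v\vartheta$ for a
unit $v\in B$, and we may assume that $v(0)=1$.

\emph{Terms of weight at most four.} By \eqref{vartheta},
$$\vartheta=\delta^2\tau+2\varphi\,\delta\tau+(\delta\varphi+\varphi^2)\tau
\equiv\delta^2\tau \pmod{\fn^6}.$$
By \eqref{leading} and \eqref{eps1}, $\delta^2\tau=-\epsilon_4-t^3\eta^3$.
Since $w_6\equiv-(w_2+\dots+w_5)$ modulo $\fn^3$, we obtain
$$\theta\equiv-e_4(w_2,w_3,w_4,w_5,-w_2-w_3-w_4-w_5)\pmod{\fn^5}.$$
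The right-hand side is a quartic form in which $w_2^2w_3w_4$ has coefficient
one. So $\mult_0\Theta\le4$, and every monomial of $\theta$ of weight at
most four has degree four. The only monomial of degree at most two and
weight greater than four is $u^2$.

\emph{No power of $u$ occurs in $\theta$.} Consider the prime ideal
$$\fa=(w_2,\dots,w_5,\eta)\subset B,\qquad B/\fa=\kk[[t]] .$$
It contains $w_6$ by \eqref{eps1}, so all the $t_i$ have the same image
$t$ in $B/\fa$. Hence the six functions $x_i$ have the same image in
$\kk((t))$, and so do the six functions $\rho_i$. As $6=0$, the functions
$$\sum 1/x_i,\qquad \sum x_i,\qquad f=\eta+\sum\rho_i$$
all have image zero.

The vanishing of the first shows, by \eqref{deltaeta0}, that
$\delta\fa\subset\fa$. So $\xi\in\fa$, and hence
$\fa=(w_2,\dots,w_5,\xi)$. The vanishing of the other two shows that $G$ has
image zero, so $\theta=v\tau G\in\fa$. This proves the assertion. In
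particular $\mult_0\Theta\ge3$.

\emph{The multiplicity is even.} Let $\iota$ denote pullback by the
inversion of $P$. It fixes each $x_i$ and changes the sign of each $y_i$.
Hence it changes the signs of $t_i$ and $f$, and it fixes
$\vartheta=t_1\cdots t_6\,G$. So $\iota\theta=(\iota v/v)\,\theta$. The
factor $\iota v/v=\iota\theta/\theta$ is killed by $\delta$, so it is a unit
of $S$ with value one at the origin. Thus $\iota$ fixes the leading form of
$\theta$ in $S$. But $\iota$ acts on $S$ as the inversion of $A$, hence by
$-1$ on $\fm/\fm^2$. The leading form therefore has even degree, which must
be four.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{descent} and Propositions
\ref{two} and \ref{three}.

\section{Application to $F$-Regularity}

\begin{say}\label{criterion}
We use the criterion of Fedder type proved by Glassbrenner \cite{Gl}. Let
$(S,\fm)$ be an $F$-finite regular local ring, and let $0\ne\theta\in\fm$
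generate a prime ideal. If $S/(\theta)$ is strongly $F$-regular, then for
every $c\notin(\theta)$ there is a power $q$ of $p$ such that
$$c\,\theta^{q-1}\notin\fm^{[q]} .$$
We will apply this to $\sO_{A,0}$. Membership in $\fm^{[q]}$ can be tested
in the completion.
\end{say}

\begin{prop}\label{socle}
Let $p=2$, and let $\theta$ be as in \eqref{equation2}. Then
$\fm\,\theta^{q-1}\subset\fm^{[q]}$ for every power $q$ of two.
\end{prop}

\begin{proof}
We begin with $q=2$. The ring $S/\fm^{[2]}$ has a basis consisting of the
square-free monomials. The only one of weight at least $g+1$ is the product
$u\,w_2\cdots w_{g-1}\,\xi$ of all the variables, and it is killed by $\fm$.
Hence $\fm R\subset\fm^{[2]}$.

Write $e_j'=e_j(w_2,\dots,w_{g-1})$. By \eqref{xi2} we have
$\epsilon_1\in\fm^{[2]}$, that is, $w_g\equiv e_1'$ modulo $\fm^{[2]}$.
Modulo squares of the variables we also have $e_1'e_{j-1}'\equiv j\,e_j'$.
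Therefore
$$\epsilon_j=e_j'+w_g\,e_{j-1}'\equiv(1+j)\,e_j'\pmod{\fm^{[2]}} ,$$
and so $\epsilon_j\in\fm^{[2]}$ for odd $j$. Only odd $j$ occur in
\eqref{equation2}. This proves that $\fm\theta\subset\fm^{[2]}$.

If the assertion holds for $q$, then
$$\fm\,\theta^{2q-1}\subset\theta^q\,\fm^{[q]}=(\fm\theta)^{[q]}
\subset\fm^{[2q]} .$$
The proposition follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Freg}]
Choose $c\in\sO_{A,0}$ which vanishes at the origin but not identically on
$\Theta$. By Proposition \ref{socle}, $c\,\theta^{q-1}\in\fm^{[q]}$ for all
$q$. By \ref{criterion}, the ring $\sO_{\Theta,0}$ is not strongly
$F$-regular.
\end{proof}

\end{document}
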